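# A short proof of the Hall–Perucca isogeny criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall and Perucca showed that the sizes of the reductions of a Zariski dense Mordell–Weil group determine an abelian variety up to isogeny. We give a short proof of their full theorem. The algebraic part reduces to choosing a basis of a vector space. The arithmetic part, which they quote, is proved directly from the theorems of Mordell–Weil, Weil, Faltings and Chebotarev.

## 1. Introduction

Let $K$ be a number field. Abelian varieties and their homomorphisms are defined over $K$, and "simple" means $K$-simple. Let $S(A,A')$ be the set of primes of good reduction for both $A$ and $A'$. For a subgroup $\Gamma\subseteq A(K)$, let $\Gamma_{\mathfrak p}\subseteq A(k_{\mathfrak p})$ be its reduction modulo $\mathfrak p$. For a finite group, $\operatorname{ord}_\ell$, $\exp_\ell$ and $\operatorname{rad}_\ell$ denote the $\ell$-adic valuations of its order, its exponent and the radical of its order.

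A *submodule* of $A(K)$ is an $\operatorname{End}(A)$-submodule. It is *dense* if no nonzero endomorphism of $A$ kills it. We call $A$ *square free* if there is no homomorphism $B^2\to A$ with finite kernel and $B\ne0$.

**Theorem** (Hall–Perucca [HP, Theorem 1.1]). *Let $\Gamma\subseteq A(K)$ and $\Gamma'\subseteq A'(K)$ be submodules, with $\Gamma$ dense, and let $S'\subseteq S(A,A')$ have Dirichlet density one. For every sufficiently large prime $\ell$, the following are equivalent:*

1. *There is $\phi\in\operatorname{Hom}(A,A')$ such that $\ker\phi$ and $[\phi(\Gamma):\phi(\Gamma)\cap\Gamma']$ are finite.*
2. *$\operatorname{ord}_\ell(\Gamma_{\mathfrak p})\le\operatorname{ord}_\ell(\Gamma'_{\mathfrak p})$ for all $\mathfrak p\in S'$.*

*If $A$ is square free, they are also equivalent to each of the following:*

3. *$\exp_\ell(\Gamma_{\mathfrak p})\le\exp_\ell(\Gamma'_{\mathfrak p})$ for all $\mathfrak p\in S'$.*
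4. *$\operatorname{rad}_\ell(\Gamma_{\mathfrak p})\le\operatorname{rad}_\ell(\Gamma'_{\mathfrak p})$ for all $\mathfrak p\in S'$.*

Throughout, lower bounds on $\ell$ depend only on the varieties, groups and points involved, never on $\mathfrak p$ or $S'$.

### Previous work

The only earlier proof I know is that of Hall and Perucca. My comparisons refer to its arXiv version. It uses sixteen auxiliary lemmas, propositions and corollaries, including a theory of "almost free" points on non-simple abelian varieties. It also quotes a theorem of Perucca [Pe1, Proposition 12] that prescribes the orders of reductions of independent points, following Khare–Prasad [KP] and Pink [Pi]. Perucca's proof in turn uses Bertrand's Kummer-theoretic theorem [Be] and Bogomolov's theorem on homotheties [Bo].

The related support theorems of Larsen [La] and Perucca [Pe2] compare orders of points, and hence exponents of groups. Exponents do not detect the multiplicities of simple factors, which are needed for (2)$\Rightarrow$(1).

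### What is new

The contribution is a simpler proof of the same theorem.

- **The algebra (§2).** We encode a submodule by one multiplicity and one vector space for each simple factor. If (1) fails, we find primes at which exactly one basis point has nonzero $\ell$-part. The two groups are then compared through powers of a single finite group. This treats (2), (3) and (4) together, with no need for almost free points.
- **The arithmetic (§3).** We prove that these primes exist without quoting any result on Kummer theory, homotheties or the support problem. One fixed Frobenius element replaces the homotheties. No Lie algebras or cohomology groups are needed.

A reader who grants [Pe1, Proposition 12], as Hall and Perucca do, needs only §2.

Several ingredients are borrowed. Passing to simple factors and independent coordinates is a device used for the support problem in [Pe2] and [DP]. In §3, Step 1 follows the Bashmakov–Ribet method [Ri], and its comparison of Frobenius eigenvalues is an elementary mod $\ell$ form of an idea of Serre [Se]. Steps 2 and 3 adapt arguments of [KP], [Pi] and [Pe1].

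### Standard facts used

- **Poincaré reducibility** [Mi]. Every abelian variety is isogenous to a product of simple ones. There are no nonzero maps between non-isogenous simple varieties. Homomorphism groups are free of finite rank, and $\operatorname{End}(B)\otimes\mathbb Q$ is a division algebra if $B$ is simple. If $\phi$ has finite kernel, then $\psi\phi=[m]$ for some homomorphism $\psi$ and some $m\ge1$.
- **Mordell–Weil.** The points of an abelian variety over a number field form a finitely generated group.
- **Good reduction** [ST]. Reduction commutes with homomorphisms. At a place not above $\ell$, it is bijective on geometric $\ell$-power torsion.
- **Weil** [Mi]. At a good prime of norm $q$, the characteristic polynomial of Frobenius on the Tate module $T_\ell Y$ lies in $\mathbb Z[X]$ and is independent of $\ell\nmid q$. Its roots have absolute value $\sqrt q$.
- **Faltings** [Fa, Sätze 3, 4]. The representation of $\operatorname{Gal}(\bar K/K)$ on $T_\ell Y\otimes\mathbb Q_\ell$ is semisimple, with commutant $\operatorname{End}(Y)\otimes\mathbb Q_\ell$.
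- **Chebotarev.** In a finite Galois extension of $K$, each conjugacy class is the Frobenius class of a set of primes of positive density.

## 2. Proof of the theorem

For any abelian variety $X$ with good reduction at $\mathfrak p$, let
$$r=r_{\mathfrak p,\ell}\colon X(K)\longrightarrow X(k_{\mathfrak p})[\ell^\infty]$$
be reduction followed by projection to the $\ell$-primary part. The map $r$ commutes with homomorphisms, and $r(\Gamma)$ is the $\ell$-primary part of $\Gamma_{\mathfrak p}$. So (2), (3) and (4) are statements about $r(\Gamma)$ and $r(\Gamma')$.

Call a point of $X(K)$ *free* if no nonzero endomorphism of $X$ kills it. We prove the following in §3.

**Proposition.** *Let $(P,Q)$ be a free point of $B\times C$, where $B\neq0$. For every large $\ell$, there is a set of primes $\mathfrak p$ of positive density for which $r(P)\ne0$ and $r(Q)=0$.*

### 2.1. Condition (1) implies the others

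Write $(A,\Gamma)\preceq(A',\Gamma')$ if some $\phi\colon A\to A'$ with finite kernel maps $\Gamma$ into $\Gamma'$. This relation is transitive. It is equivalent to (1), as one sees by multiplying the map in (1) by the index in (1).

Given such a $\phi$, choose $\psi$ with $\psi\phi=[m]$. If $\ell\nmid m$, then $\phi$ is injective on $A(k_{\mathfrak p})[\ell^\infty]$. Hence
$$(A,\Gamma)\preceq(A',\Gamma')\ \Longrightarrow\ r(\Gamma)\hookrightarrow r(\Gamma')\quad\text{for all large $\ell$ and all }\mathfrak p\in S(A,A').\tag{I}$$
In particular, (1) implies (2), (3) and (4).

### 2.2. Splitting into simple factors

Choose pairwise non-isogenous simple varieties $B_1,\dots,B_s$ such that $A$ is isogenous to $\prod B_i^{a_i}$ and $A'$ to $\prod B_i^{a_i'}$, with $a_i,a_i'\ge0$. From now on we consider only primes of good reduction for all these varieties. Define $\operatorname{End}(B_i)$-submodules of $B_i(K)$ by
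$$\Gamma_i=\sum_{\pi\in\operatorname{Hom}(A,B_i)}\pi(\Gamma),\qquad \Gamma_i'=\sum_{\pi\in\operatorname{Hom}(A',B_i)}\pi(\Gamma').$$

By definition, any isogeny $A\to\prod B_i^{a_i}$ maps $\Gamma$ into $\prod\Gamma_i^{a_i}$. Any isogeny in the other direction maps $\prod\Gamma_i^{a_i}$ into $\Gamma$, because every composite $A\to B_i\to A$ preserves the submodule $\Gamma$. Thus
$$(A,\Gamma)\preceq\Big(\prod B_i^{a_i},\prod\Gamma_i^{a_i}\Big)\preceq(A,\Gamma),\tag{II}$$
and likewise for $(A',\Gamma')$. Finite groups that embed in each other are isomorphic, so (I) gives, for large $\ell$,
$$r(\Gamma)\cong\prod r(\Gamma_i)^{a_i},\qquad r(\Gamma')\cong\prod r(\Gamma_i')^{a_i'}.\tag{III}$$

Now $V_i=B_i(K)\otimes\mathbb Q$ is a finite-dimensional vector space over the division algebra $D_i=\operatorname{End}(B_i)\otimes\mathbb Q$. It has subspaces $W_i=\Gamma_i\otimes\mathbb Q$ and $W_i'=\Gamma_i'\otimes\mathbb Q$. Clearly $W_i=0$ if $a_i=0$, and $W_i'=0$ if $a_i'=0$.

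If $a_i>0$, then $W_i\ne0$. Indeed, some composite $A\to B_i\to A$ is nonzero. If $\Gamma_i$ were finite, a nonzero multiple of this composite would kill $\Gamma$, contrary to density.

### 2.3. The converse

If $W_i\subseteq W_i'$ and $a_i\le a_i'$ for all $i$, then a nonzero multiple of the coordinate inclusion $\prod B_i^{a_i}\to\prod B_i^{a_i'}$ maps $\prod\Gamma_i^{a_i}$ into $\prod(\Gamma_i')^{a_i'}$. By (II), condition (1) then holds.

Suppose that (1) fails. After renumbering, we are in one of two cases:

- **(a)** $W_1\not\subseteq W_1'$;
- **(b)** $W_1\subseteq W_1'$ and $a_1>a_1'$.

In both cases $a_1\ge1$ and $W_1\neq0$. In case (b) this forces $W_1'\ne0$, so $a_1>a_1'\ge1$ and $A$ is not square free. It therefore suffices to refute (2), (3) and (4) in case (a), and (2) in case (b).

Choose $P\in\Gamma_1$ of infinite order, with image outside $W_1'$ in case (a). For each $i$, choose a $D_i$-basis $\mathcal P_i$ of $V_i$ consisting of points of $B_i(K)$, with $P\in\mathcal P_1$. In case (a), arrange also that $\mathcal P_1\setminus\{P\}$ contains a basis of $W_1'$. By Mordell–Weil, there is $N\ge1$ such that $NB_i(K)$ lies in the $\operatorname{End}(B_i)$-span of $\mathcal P_i$ for every $i$.

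Let $Q$ be the tuple of all the basis points other than $P$. It is a point on a product $C$ of copies of the $B_i$ (possibly $C=0$). The point $(P,Q)$ of $B_1\times C$ is free. Indeed, write an endomorphism killing it as a matrix. Since $\operatorname{Hom}(B_i,B_j)=0$ for $i\ne j$, each row is a linear relation on one basis $\mathcal P_i$, and so is zero.

Let $\ell\nmid N$ be large. Since $S'$ has density one, the Proposition gives $\mathfrak p\in S'$ with $r(P)\ne0$ and $r(Q)=0$. Put
$$U=\operatorname{End}(B_1)\,r(P),$$
a nonzero finite $\ell$-group. By the choice of $N$, the group $r(B_i(K))=r(NB_i(K))$ is zero for $i\ne1$ and equals $U$ for $i=1$. Since $\Gamma_1$ contains $\operatorname{End}(B_1)P$, we have $r(\Gamma_1)=U$. So (III) becomes
$$r(\Gamma)\cong U^{a_1},\qquad r(\Gamma')\cong r(\Gamma_1')^{a_1'}\subseteq U^{a_1'}.$$

In case (a), every element of $N\Gamma_1'$ has $P$-coordinate zero, so $r(\Gamma_1')=0$. Thus $r(\Gamma')=0\ne r(\Gamma)$, and (2), (3) and (4) all fail. In case (b), we have $|U|^{a_1}>|U|^{a_1'}$, so (2) fails. $\blacksquare$

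## 3. Proof of the Proposition

Put $Y=B\times C$, $R=(P,Q)$ and $G=\operatorname{Gal}(\bar K/K)$. We will find primes at which the $\ell$-part of $R$ is the reduction of a chosen torsion point.

**The choice of $\ell$.** Fix a prime of good reduction for $Y$, of norm $q$, and a Frobenius element $F\in G$ above it. Let $\omega_1,\dots,\omega_{2g}$ be the roots of its characteristic polynomial. The number
$$\Delta=q\prod_i(\omega_i-1)\prod_{i,j,k}(\omega_i\omega_j-\omega_k)$$
is an integer, by symmetry. It is nonzero because $|\omega_i|=\sqrt q>1$. Let $\ell$ be any prime not dividing $\Delta$, and put $T=T_\ell Y$. Then:

- **(i)** $F-1$ is invertible on $T$.
- **(ii)** The action of $F$ on $T/\ell T$ and its action by conjugation on $\operatorname{End}_{\mathbb F_\ell}(T/\ell T)$ have no common eigenvalue in $\bar{\mathbb F}_\ell$.

For (ii), note that the eigenvalues are the reductions of the $\omega_i$ and of the $\omega_k/\omega_j$, respectively.

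**Division sequences.** Let $\tilde Y$ be the group of sequences $x=(x_n)_{n\ge0}$ in $Y(\bar K)$ with $\ell x_{n+1}=x_n$. Then $T$ is the subgroup defined by $x_0=0$, and $\ell^nT$ is the subgroup defined by $x_n=0$.

Choose $x\in\tilde Y$ with $x_0=R$. Since $Fx-x\in T$, fact (i) lets us change $x$ by an element of $T$ so that $Fx=x$. The continuous map
$$c\colon G\to T,\qquad c(\sigma)=\sigma x-x,$$
then satisfies
$$c(\sigma\tau)=c(\sigma)+\sigma c(\tau),\qquad c(F\sigma F^{-1})=Fc(\sigma).\tag{IV}$$
Let $G_n\subseteq G$ be the kernel of the action on $Y[\ell^n]$, and let $H=\bigcap_nG_n$.

### Step 1. The group $c(H)$ contains $\ell^kT$ for some $k$.

By (IV), $c$ is a homomorphism on $H$, and $c(\sigma\tau\sigma^{-1})=\sigma c(\tau)$ for $\sigma\in G$ and $\tau\in H$. Since $H$ is compact, $c(H)$ is a $G$-stable $\mathbb Z_\ell$-submodule of $T$.

Suppose that it does not have full rank. By Faltings, its $\mathbb Q_\ell$-span has a $G$-stable complement, and the projection onto that complement lies in $\operatorname{End}(Y)\otimes\mathbb Q_\ell$. Clearing denominators gives
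$$0\ne\alpha\in\operatorname{End}(Y)\otimes\mathbb Z_\ell\quad\text{with}\quad\alpha c(H)=0.$$

*We claim that $\alpha c(G_1)=0$.* If not, take $e$ maximal with $\alpha c(G_1)\subseteq\ell^eT$, and define
$$b\colon G_1\to T/\ell T,\qquad b(\sigma)=\ell^{-e}\alpha c(\sigma)\bmod \ell.$$
By (IV), $b$ is a nonzero continuous homomorphism with $b(F\sigma F^{-1})=Fb(\sigma)$. Its kernel is open and contains $H$, so by compactness it contains some $G_n$. Hence there is a largest $n\ge1$ with $b(G_n)\ne0$, and $b(G_n)$ is a quotient of $G_n/G_{n+1}$.

The map $\sigma\mapsto(\sigma-1)/\ell^n\bmod\ell$ embeds $G_n/G_{n+1}$ in the additive group $\operatorname{End}_{\mathbb F_\ell}(T/\ell T)$, compatibly with conjugation by $F$. So the nonzero $\mathbb F_\ell[F]$-module $b(G_n)\subseteq T/\ell T$ is also a subquotient of $\operatorname{End}_{\mathbb F_\ell}(T/\ell T)$. This contradicts (ii) and proves the claim.

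Let $L=K(Y[\ell])$, the fixed field of $G_1$. For each $n$, choose $\alpha_n\in\operatorname{End}(Y)$ congruent to $\alpha$ modulo $\ell^n$. By the claim, $\alpha_n(\sigma x_n-x_n)=0$ for all $\sigma\in G_1$. Thus $\alpha_nx_n\in Y(L)$, and $\alpha_nR\in\ell^nY(L)$. Consequently the image of $\alpha$ under evaluation at $R$,
$$\operatorname{End}(Y)\otimes\mathbb Z_\ell\longrightarrow Y(L)\otimes\mathbb Z_\ell,$$
is divisible by every power of $\ell$. By Mordell–Weil, this image is zero. But the map is injective, because $R$ is free and $\mathbb Z_\ell$ is flat over $\mathbb Z$. So $\alpha=0$, a contradiction.

### Step 2. Construction of a Galois element.

Choose $t=(t',0)\in Y(\bar K)$ with $t'\in B(\bar K)$ of order $\ell$, and choose $y\in\tilde Y$ with $y_0=t$. Take $m\ge1$ such that $F^m$ fixes $y_k$. Then $F^my-y\in\ell^kT$, so Step 1 gives $\tau\in H$ with
$$c(\tau)=F^my-y.$$

Put $\sigma=\tau F^m$. Since $F$ fixes $x$, and $\tau$ fixes all $\ell$-power torsion,
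$$\sigma x=x+c(\tau),\qquad \sigma y=F^my=y+c(\tau).$$
So $\sigma$ fixes $z=x-y$, a division sequence with $z_0=R-t$.

On $Y[\ell^\infty]$, the element $\sigma$ acts as $F^m$. Since $\det(F^m-1)=\prod(\omega_i^m-1)\ne0$, it has only finitely many fixed points there. Choose $n$ such that $\ell^n$ kills them all.

### Step 3. Chebotarev.

Let $M/K$ be a finite Galois extension over which $z_n$ and all points of $Y[\ell^{n+1}]$ are defined. By Chebotarev, a positive density of primes $\mathfrak p\nmid\ell$, of good reduction for $B$ and $C$ and unramified in $M$, lie below a prime of $M$ with Frobenius element $\sigma|_M$. Denote reduction modulo that prime by a bar.

Since $\sigma$ fixes $z_n$, we have $\bar z_n\in Y(k_{\mathfrak p})$. Since $\sigma$ fixes no point of order $\ell^{n+1}$, and reduction is bijective on $\ell^{n+1}$-torsion, $Y(k_{\mathfrak p})$ has no point of order $\ell^{n+1}$. Therefore
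$$\bar R-\bar t=\ell^n\bar z_n$$
has order prime to $\ell$. This means that $r(R)=\bar t$. So $r(P)$ has order $\ell$ and $r(Q)=0$. $\blacksquare$
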